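# Dissecting the Approach to Macroscopic Hydrophobic Hydration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use capillary wave theory, with no mean field or renormalization group approximation, to determine how hydrogen bonds, dispersion, and long ranged electrostatics enter the hydration of a large repulsive sphere. We obtain the thickness of the drying layer up to a bounded error, and the hydration free energy up to the order of the Tolman correction. Both are controlled by the thermal length $\lambda=(k_BT/2\pi\gamma)^{1/2}$, where $\gamma$ is the surface tension. For a sufficiently short ranged solute-water repulsion, the thickness is $\lambda[\mathcal L-\frac34\ln\mathcal L+O(1)]$, where $\mathcal L=\ln(\gamma/p\lambda)$ and $p$ is the pressure on the interface, including the Laplace term. This replaces the mean field amplitude of current theories and corrects the linear renormalization group result. The crossover to area scaling thus involves two lengths: the Egelstaff-Widom length fixes its position, and $\lambda$ fixes its tail. At coexistence, removing dispersion thickens the drying layer.

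## I. Introduction

The hydration free energy of an apolar solute grows with its volume when the solute is small and with its area when it is large. Stillinger connected this change to the loss of hydrogen bonds and the formation of a vapor-like layer [1], and the Lum-Chandler-Weeks (LCW) theory made the picture quantitative [2]. Remsing and Weeks then separated the forces involved by simulating truncated versions of SPC/E water [3]. They concluded that the hydrogen bond network alone sets the crossover radius, and that unbalanced dispersion forces drive the drying of large solutes.

Simulations reach only the beginning of the large solute regime. Beyond it, Evans and co-workers predicted a drying layer of thickness $\xi\ln R$ around a sphere of radius $R$, together with an $R\ln R$ term in the free energy [4]. Here $\xi$ is the decay length of the repulsion between solute and interface. Recent accounts of hydrophobic solvation build on this mean field analysis or reproduce its scaling [5,6]. However, lattice studies show that capillary waves are essential to nanoscale hydration [7]. Analytically, these waves have been included through the linear renormalization group of wetting theory [8–10], whose treatment of a hard wall is uncontrolled.

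Here we solve the capillary wave problem on a sphere, with errors that are uniform in radius and pressure. We allow a general wave spectrum, so that the effects of long ranged forces on the interface are included from the start. The capillary wave Hamiltonian is our physical assumption, and we do not derive it from a molecular model. Given that Hamiltonian, the results of Sections III–V are proved.

Section II defines the model. Section III states the drying law and compares it with earlier work, and Section IV derives it. Section V locates the crossover. The truncated water models are discussed in Section VI, and Section VII gives our conclusions.

## II. Model and Analytical Tools

Consider a sphere of radius $R$, area $A$, and volume $V$ in a liquid at pressure $P$. Let $\Delta p\ge0$ be the excess of $P$ over the vapor pressure. An interface at radius $R+h$ has the standard small-gradient energy

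$$
H=PV+\gamma A+\int dA\left[\frac\gamma2|\nabla h|^2+ph+w(h)\right],\qquad p=\Delta p+\frac{2\gamma}{R},
\tag{1}
$$

where $w\ge0$ is the direct repulsion from the solute. We write

$$
h=\lambda(c-X),\qquad \lambda=\left(\frac{k_BT}{2\pi\gamma}\right)^{1/2},
\tag{2}
$$

where $c$ is constant and $X$ has zero mean over the unit sphere. For the free interface, the real spherical harmonic amplitudes of $X$ are independent Gaussians with

$$
\langle X_{lm}^2\rangle_0=2\pi g_l/\Lambda_l,\qquad \Lambda_l=l(l+1),\quad l\ge1 .
\tag{3}
$$

The factor $g_l=\gamma/\gamma(q)\ge0$ describes the stiffness at wavenumber $q=\sqrt{\Lambda_l}/R$ and supplies the molecular cutoff $a$. With $\epsilon=a/R$ and $u=(qa)^2=\epsilon^2\Lambda_l$, we require only

$$
\left|g_l-\frac1{1+u}\right|\le K\min(u^\theta,u^{-1})
\tag{4}
$$

for some $K$ and $0<\theta\le1$. This admits a sharp cutoff, a bending rigidity, and the $q^2\ln q$ correction to $\gamma(q)$ produced by dispersion [11]. It also admits a correction linear in $q$, which a surface dipole layer can produce on dimensional grounds.

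For the repulsion we assume, with $x_+=\max(x,0)$ and positive constants $w_0,w_1,h_0,\xi$,

$$
w(h)\ge w_1(-h)_+\ \ \text{for all }h,\qquad w(h)\le w_0e^{-h/\xi}\ \ \text{for }h\ge h_0 .
\tag{5}
$$

Hard, exponential, and penetrable walls all qualify. A repulsion of finite range satisfies Eq. (5) with arbitrarily small $\xi$. When $\xi\ge\lambda/2$, we also assume that the tail is really present, so that $w(h)\ge w_1\xi e^{-h/\xi}$ for all $h$.

The hydration free energy is $\Delta G=PV+\gamma A+F$, where

$$
e^{-\beta F}=Z=\int dc\,\langle e^{-sc-W}\rangle_0,\qquad s=\beta pA\lambda,\qquad W=\beta R^2\!\int d\Omega\,w(h),
\tag{6}
$$

and $\beta=1/k_BT$. The mean thickness of the drying layer is $\ell=\lambda\langle c\rangle=A^{-1}\partial F/\partial p$, with the derivative taken at fixed $R$.

Our main tools are two results on Gaussian extremes. We call a centered Gaussian field $Y$ on a fixed planar square *log-correlated with cutoff $\eta$* if, with a constant $C$ independent of $\eta$,

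$$
\begin{aligned}
&\big|\langle Y(x)Y(y)\rangle+\ln\max(\eta,|x-y|)\big|\le C,\\
&\langle[Y(x)-Y(y)]^2\rangle\le C|x-y|/\eta\quad\text{for }|x-y|\le\eta .
\end{aligned}
\tag{7}
$$

Set $t=\ln(1/\eta)$ and

$$
m_\alpha=\begin{cases}
2t-\frac34\ln t,&2<\alpha\le\infty,\\
2t-\frac14\ln t,&\alpha=2,\\
(\alpha/2+2/\alpha)\,t,&0<\alpha<2 .
\end{cases}
\tag{8}
$$

A family of random variables is *tight* if the probability of exceeding $K'$ in magnitude vanishes uniformly as $K'\to\infty$. For small $\eta$:

**(A)** $\max Y-m_\infty$ is tight.

**(B)** $\alpha^{-1}\ln\big(\eta^{-2}\int e^{\alpha Y}dx\big)-m_\alpha$ is tight for each fixed $\alpha>0$.

Statement (A) follows from Theorem 1.1 of Acosta [12], which extends the work of Bramson and Zeitouni [13].

For (B), consider first a field with covariance $\int_1^{1/\eta}k(v(x-y))\,dv/v$, where $k$ is a smooth, nonnegative, compactly supported covariance with $k(0)=1$. Then $\eta^{-2}\int e^{\alpha(Y-m_\alpha)}dx$ converges in law to a finite positive limit. This is proved in Refs. [14], [15], and [16] for $\alpha<2$, $\alpha=2$, and $\alpha>2$, respectively.

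To transfer this to other fields, we use Kahane's inequality [14]: convex functions of $\int e^{\alpha Y-\alpha^2\langle Y^2\rangle/2}dx$ increase on average when the covariance increases pointwise. Any two covariances obeying Eq. (7) can be ordered in either direction by adding to one field an independent Gaussian constant of bounded variance. Applying the inequality to $x\mapsto e^{-vx}$, for large and small $v$, gives (B). Both statements also hold on discs, by comparison with inscribed and circumscribed squares.

## III. The Influence of Capillary Waves on the Drying Layer

Our central result is the following. Let $\mathcal L=\ln(\gamma/p\lambda)$ and

$$
\ell_*=\begin{cases}
\lambda\left(\mathcal L-\frac34\ln\mathcal L\right),&\xi<\lambda/2,\\[2pt]
\lambda\left(\mathcal L-\frac14\ln\mathcal L\right),&\xi=\lambda/2,\\[2pt]
\left(\xi+\lambda^2/4\xi\right)\mathcal L,&\xi>\lambda/2 .
\end{cases}
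\tag{9}
$$

*There are positive constants $\delta$ and $C$, independent of $R$ and $\Delta p$, such that whenever $p\lambda/\gamma\le\delta$,*

$$
\big|\Delta G-PV-\gamma A-pA\ell_*\big|\le C\,pA\lambda,\qquad |\ell-\ell_*|\le C\lambda .
\tag{10}
$$

*Moreover, the first condition in Eq. (5) alone implies*

$$
\Delta G\ge PV+\gamma A+pA\lambda\left(\mathcal L-\tfrac34\ln\mathcal L-C\right).
\tag{11}
$$

The error in Eq. (10) has the size produced by shifting the solute surface through a molecular distance. Terms of that order necessarily depend on $w$. Equation (10) therefore contains every term larger than the Tolman correction, and it holds all the way from a sphere at coexistence to a planar wall slightly off coexistence.

Mean field theory gives $\ell\simeq\xi\mathcal L$ [4,5]. The true amplitude is never below $\lambda$, and mean field theory underestimates it by more than a factor of two when $\xi<\lambda/2$. In that regime neither $\xi$ nor any other property of the repulsion appears in $\ell_*$.

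In terms of the wetting parameter $\omega=\lambda^2/2\xi^2$, the three lines of Eq. (9) correspond to $\omega>2$, $\omega=2$, and $\omega<2$. Their leading terms agree with the linear renormalization group [8,9], to which those amplitudes are due. The next term for $\omega>2$ does not agree. The linear scheme convolves the wall with a Gaussian of variance $t\simeq\mathcal L/2$. It thus places the interface at the height $\lambda m$ where the *mean* number of contacts per correlation area, $e^{2t}t^{-1/2}e^{-m^2/2t}$, is of order one. This gives $m=2t-\frac14\ln t$. That mean is dominated by rare configurations with many contacts, and the correct coefficient is $\frac34$.

Among rigorous results, Velenik established the logarithmic order of the thickness under a weak pressure, but not its amplitude [17]. Fels, Louidor, and Ma recently obtained the $\frac34$ term, with a slowly diverging error, for a lattice Gaussian interface pinned at its boundary and held above a wall with no applied pressure [18]. Their problem differs from ours, in which the pressure selects the correlation length. The case $\omega<2$ is closely related to the small deviation estimates of Ref. [19].

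## IV. The Response of the Interface to the Solute

We now derive Eqs. (10) and (11). The idea is to work with regions on which the work $p\lambda\times\text{area}$ is of order $k_BT$. The interface must clear the deepest fluctuation in a typical such region, and correlations between regions cost only $O(k_BT)$ each.

We treat $p$ as an independent parameter with $p\ge\gamma/R$. Then $s=2pR^2/\gamma\lambda\ge2/\delta$ is large. The symbol $C$ denotes constants that may change from line to line but never depend on $R$ or $p$.

### A. A single region

At angular separation $\vartheta$, the covariance of $X$ is $\sum_lc_lP_l(\cos\vartheta)$, with $c_l=(2l+1)g_l/2\Lambda_l$. Equation (4) gives

$$
\sum_l\left|c_l-l^{-1}\mathbf 1_{l\le1/\epsilon}\right|\le C,\qquad \sum_l l\,c_l\le C/\epsilon .
$$

For $\vartheta\le\pi/2$, the Legendre polynomials satisfy $1-P_l\le C\min(1,l^2\vartheta^2)$ and $|P_l|\le C(l\vartheta)^{-1/2}$. Splitting the sum at $l=1/\vartheta$, and using $\min(1,z^2)\le z$, we find

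$$
\langle X(x)X(y)\rangle_0=-\ln\max(\epsilon,\vartheta)+O(1),\qquad \langle[X(x)-X(y)]^2\rangle_0\le C\vartheta/\epsilon .
\tag{12}
$$

These estimates survive averaging $X$ over *patches*, meaning caps of angular radius $\epsilon$. Such averaging changes $\max(\epsilon,\vartheta)$ by a bounded factor, and it multiplies each mode by a number of magnitude at most one.

Let $B$ be a cap of angular radius $1/L$, with $1\ll L\ll1/\epsilon$, and let $X_B$ be the average of $X$ over $B$. Subtracting $X_B$ lowers the covariance near $B$ by $\ln L+O(1)$. After lengths are magnified by $L$, the field $X-X_B$ is therefore log-correlated with cutoff $\eta=\epsilon L$. The same is true of its patch average.

Put $\alpha=\lambda/\xi$, and define the height $T_B$ that the interface must clear:

- For $\alpha>2$, and in the proof of Eq. (11), $T_B$ is the largest average of $X$ over a patch contained in $B$, and $m=m_\infty$.
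- For $\alpha\le2$, $T_B=\alpha^{-1}\ln\big(\epsilon^{-2}\int_Be^{\alpha X}d\Omega\big)$, and $m=m_\alpha$.

In both cases the contribution of $B$ to $W$ obeys

$$
W_B\ge\tau_w(T_B-c)_+,\qquad \tau_w=\beta w_1\lambda a^2 .
\tag{13}
$$

In the first case this is Jensen's inequality on the maximizing patch, whose solid angle exceeds $\epsilon^2$. In the second it follows from $e^z\ge z_+$.

Let $U_B=T_B-X_B$. By (A) or (B), there is a $K_1$ such that

$$
\Pr(U_B\le m-K_1)\le\tfrac14,\qquad \Pr(U_B\le m+K_1)\ge\tfrac34 .
$$

Since $U_B$ is a convex function of a Gaussian field, $\ln\Pr(U_B\le v)$ is concave in $v$ [20]. Hence $\Pr(U_B\le m-v)\le3^{-(v-K_1)/2K_1}$ for $v\ge K_1$, and

$$
\langle e^{-\tau U_B}\rangle_0\le Ce^{-\tau m}\qquad\text{for }0<\tau\le\tau_1\equiv\frac{\ln3}{4K_1}.
\tag{14}
$$

The constants here do not depend on $L$, so we are free to choose

$$
\tau_0=\min(\tau_w/2,\tau_1,1),\qquad n=\lceil s/\tau_0\rceil,\qquad \tau=s/n,\qquad L=2\sqrt n .
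\tag{15}
$$

Then $n$ and $L^2$ are both of order $s$. Because $\epsilon^2s=2(a/\lambda)^2p\lambda/\gamma$, the cutoff $\eta$ is small when $\delta$ is small, and

$$
t=\tfrac12\mathcal L+O(1),\qquad \lambda m_\alpha=\ell_*+O(\lambda).
\tag{16}
$$

### B. Correlations between regions

Choose $n$ caps $B_j$ of radius $1/L$ whose centers are at least $4/L$ apart. This is possible because caps of radius $4/L$ around a maximal separated set cover the sphere, so that set has at least $L^2/4=n$ points.

Let $\mu_j$ be any difference of two probability measures on $B_j$, and let $\Gamma_{jk}$ be the covariance of $\int X\,d\mu_j$ and $\int X\,d\mu_k$. We claim that

$$
\Big|\sum_{j\ne k}\Gamma_{jk}\Big|\le Cn .
\tag{17}
$$

To see this, split the spectrum as

$$
\frac{g_l}{\Lambda_l}=\left[\frac1{\Lambda_l+L^2}-\frac1{\Lambda_l+\epsilon^{-2}}\right]+d_l,\qquad
|d_l|\le\frac{L^2}{\Lambda_l(\Lambda_l+L^2)}+\frac{K\min(u^\theta,u^{-1})}{\Lambda_l}.
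\tag{18}
$$

Each $\mu_j$ has zero total mass, so the mode $l=0$ may be included in the bracket. The kernel of the bracket is then

$$
\int_0^\infty\big(e^{-L^2y}-e^{-y/\epsilon^2}\big)\,\mathcal P_y(\vartheta)\,dy,
$$

where $\mathcal P_y$ is the heat kernel of the sphere. The standard bound $0\le\mathcal P_y\le C(1+y^{-1})e^{-\vartheta^2/5y}$ shows that this kernel is at most $Ce^{-L\vartheta/C}$ for $\vartheta\ge2/L$. At most $Cr^2$ caps lie within a distance $r/L$ of any given cap, so the bracket contributes $O(n)$ to Eq. (17).

For $d_l$ we use the Sobolev and Poincaré inequalities on a small cap $D$ of radius $1/N$:

$$
\operatorname{osc}_Df\le C\big(\|\nabla f\|_D+N^{-1}\|\nabla\nabla f\|_D\big),\qquad
\sup_D|f|\le\operatorname{osc}_Df+CN\|f\|_D .
\tag{19}
$$

Here osc is the maximum minus the minimum, and the norms are $L^2$ norms. On the whole sphere, $\|\nabla\nabla f\|\le\|\Delta f\|$. Let $\mu$ be the sum of any $n'$ of the $\mu_j$, with harmonic amplitudes $\mu_{lm}$.

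First suppose that $f$ contains only modes with $\Lambda_l<L^2$. Apply Eq. (19) on each $B_j$ and sum using the Cauchy-Schwarz inequality. This gives $|\int f\,d\mu|\le C\sqrt{n'}\,\|\nabla f\|$, and by duality

$$
\sum_{0<\Lambda_l<L^2}\mu_{lm}^2/\Lambda_l\le Cn' .
$$

Next suppose that $f$ contains only modes with $N^2\le\Lambda_l<4N^2$, where $N=L,2L,4L,\dots$. For any points $x_j\in B_j$, the caps of radius $1/N$ around them are disjoint. Equation (19) then gives $\sum_j|f(x_j)|\le C\sqrt{n'}\,N\|f\|$. Averaging over the $x_j$ and using duality,

$$
\sum_{N^2\le\Lambda_l<4N^2}\mu_{lm}^2\le Cn'N^2 .
$$

Adding the bands,

$$
\sum_{lm}|d_l|\,\mu_{lm}^2\le Cn'\Big\{1+\sum_N\Big[\frac{L^2}{N^2}+\min\big((\epsilon N)^{2\theta},(\epsilon N)^{-2}\big)\Big]\Big\}\le Cn',
\tag{20}
$$

since the sums over $N$ are geometric. The case $n'=n$ bounds the sum over all $j,k$, and the case $n'=1$ bounds each diagonal term. Subtracting proves Eq. (17). This is the step at which long ranged corrections to the spectrum are seen to be harmless.

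We can now decouple the caps. Let $X'$ consist of independent copies of $X$, one on each cap. Evaluate $\Phi=\exp(-\tau\sum_jU_{B_j})$ on the field $\sqrt z\,X+\sqrt{1-z}\,X'$, for $0\le z\le1$. The gradient of $U_{B_j}$ with respect to the field is a difference $\mu_j$ of probability measures on $B_j$. Only covariances between different caps depend on $z$, so Gaussian integration by parts gives

$$
\frac{d\langle\Phi\rangle}{dz}=\frac{\tau^2}2\Big\langle\Phi\sum_{j\ne k}\Gamma_{jk}\Big\rangle\le Cn\langle\Phi\rangle .
$$

To justify the differentiation, replace each maximum by a smooth log-sum-exponential over finitely many patches, or the integral in $T_B$ by a Riemann sum. The gradients keep the stated form, and the approximation is removed by dominated convergence. Integrating over $z$ and using Eq. (14),

$$
\Big\langle\exp\Big(-\tau\sum_jU_{B_j}\Big)\Big\rangle_0\le e^{-sm+Cs}.
\tag{21}
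$$

### C. Lower bound on the free energy

For every rotation $O$, the caps $OB_j$ are disjoint. Equation (13) and $\tau_w\ge2\tau$ then imply

$$
sc+W\ge\tau\sum_j\big[c+2(T_{OB_j}-c)_+\big]=\tau\sum_j\big[T_{OB_j}+|T_{OB_j}-c|\big].
$$

Averaging over rotations gives $sc+W\ge s\bar T+s|\bar T-c|$, where $\bar T=\int dO\,T_{OB}$. The integral over $c$ now yields $Z\le(2/s)\langle e^{-s\bar T}\rangle_0$.

Because $X$ has zero spatial mean, $\int dO\,X_{OB}=0$, and so $s\bar T=\tau\int dO\sum_jU_{OB_j}$. Jensen's inequality, rotational invariance, and Eq. (21) give

$$
Z\le\frac2s\,e^{-sm+Cs}.
\tag{22}
$$

With $m=m_\infty$, only the first condition in Eq. (5) has been used. This proves Eq. (11).

### D. Upper bound on the free energy

For the opposite bound we suppress the long waves. Define a trial Gaussian measure by multiplying the variance of each mode with $l\le L$ by $(l/L)^2$. The ratio of the original probability density to the trial density is everywhere at least

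$$
\prod_{l\le L}(l/L)^{2l+1}\ge e^{-CL^2}.
\tag{23}
$$

For $\vartheta=O(1/L)$, this change lowers the covariance by

$$
\sum_{l\le L}c_l(1-l^2/L^2)P_l(\cos\vartheta)=\ln L+O(1),
$$

and it can only reduce mean square increments. Under the trial measure, $X$ itself is therefore log-correlated with cutoff $\eta$ on each magnified cap.

Cover the sphere with at most $CL^2$ caps of radius $1/L$. On each cap consider the event

$$
\max_B|X|\le m_\alpha+K_2,\qquad \epsilon^{-2}\int_Be^{\alpha|X|}d\Omega\le e^{\alpha(m_\alpha+K_2)} .
\tag{24}
$$

Apply (A) and (B) to $\pm X$, noting that $m_\alpha\ge m_\infty$. For a sufficiently large constant $K_2$, each event has trial probability at least $\frac12$.

These events are convex and symmetric under $X\to-X$. The Gaussian correlation inequality [21] states that the probability of an intersection of such events is at least the product of their probabilities. Together with Eq. (23), this shows that all the events occur with probability at least $e^{-CL^2}$ in the original measure.

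When they occur and $c\ge c_0\equiv m_\alpha+K_2+h_0/\lambda$, we have $h\ge h_0$ everywhere. Equation (5) then bounds the contribution of each cap to $W$ by $\beta w_0a^2$. Integrating over $c\ge c_0$,

$$
Z\ge\frac1s\,e^{-sc_0-CL^2}\ge e^{-sm_\alpha-Cs}.
\tag{25}
$$

Equations (16), (22), and (25) give $F=pA[\ell_*+O(\lambda)]$, which is the first part of Eq. (10).

Finally, $F$ is concave in $p$, so

$$
\frac{F(2p)-F(p)}{pA}\le\ell\le\frac{F(p)-F(p/2)}{pA/2}.
\tag{26}
$$

The physical pressure satisfies $p/2\ge\gamma/R$. After halving $\delta$, our estimate of $F$ therefore applies at all three pressures. Doubling $p$ changes $\ell_*$ by $O(\lambda)$, so both sides of Eq. (26) equal $\ell_*+O(\lambda)$. This completes the derivation.

## V. Surface tension and compressibility set the position of the crossover

The same model can be followed down to the radius at which the interface first leaves the solute. In LCW-type descriptions, any part of the solute not enclosed by the interface must be emptied by a small scale Gaussian density fluctuation [2,22]. We represent this by a cost $p_*$ per unit volume:

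$$
w(h)=p_*(-h)_+,\qquad p_*=\frac1{2\kappa_{\rm eff}} .
\tag{27}
$$

Here $\kappa_{\rm eff}=\langle(\delta N)^2\rangle_v/(\rho^2k_BTv)$ is the compressibility measured by number fluctuations in a molecular probe volume $v$, in a liquid of density $\rho$. This wall has finite range, so the first line of Eq. (9) applies to it.

Two further results hold exactly for all $0<p<p_*$. First, the integral over $c$ of $\partial_ce^{-sc-W}$ vanishes. The mean fraction of the solute surface with $h<0$, which is the wet fraction, is therefore

$$
f_{\rm wet}=p/p_* .
\tag{28}
$$

Second, reflecting $h\to-h$ turns $ph+p_*(-h)_+$ into $(p_*-p)h+p_*(-h)_+$ and leaves the Gaussian measure unchanged. Hence $\ell(p)=-\ell(p_*-p)$.

Since $\partial\ell/\partial p=-\beta A\lambda^2\operatorname{Var}(c)<0$, the mean thickness changes sign exactly at $p=p_*/2$, where half of the surface is wet. For $\Delta p<p_*/2$, this defines the crossover radius

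$$
R_C=\frac{4\gamma}{p_*-2\Delta p},\qquad R_C=8\gamma\kappa_{\rm eff}\ \ \text{at coexistence}.
\tag{29}
$$

Rajamani, Truskett, and Garde obtained proportionality to the Egelstaff-Widom length $\gamma\kappa$ by matching the volume and area laws [23], and Remsing and Weeks confirmed it for their models [3]. Equation (29) shows that capillary waves leave this relation unchanged, whatever their amplitude or spectrum. The statement is exact within the model, although Eq. (1) is only an approximate description of water at radii as small as $R_C$.

## VI. Long ranged interactions and the approach to area scaling

We can now separate the roles of the different forces. Dispersion and electrostatics affect the values of $\gamma$, $\kappa_{\rm eff}$, and $\Delta p$. They also alter the spectrum, but any alteration obeying Eq. (4) changes only the error term in Eq. (10).

Dispersion also acts across the drying layer, adding $b/h^2$ to $w$ at large $h$. For a purely repulsive solute, the sharp-interface estimate is $b=(\pi/12)C_6\rho_v(\rho-\rho_v)$, which is proportional to the vapor density $\rho_v$ [24]. For SPC/E water, $C_6\approx2.6\times10^3$ kJ Å$^6$/mol and $\rho_v\lesssim10^{-6}$ Å$^{-3}$. Thus $b/h^2\lesssim4\times10^{-4}$ mN/m for $h\ge3$ Å, while $p\lambda\ge10^{-2}$ mN/m at 1 atm. A change of $w$ bounded by $p\lambda$ changes $F$ by at most $pA\lambda$. At ambient pressure, this force also falls within the error term, for every radius.

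The table compares SPC/E water with the Gaussian-truncated repulsive-core (GTRC) model, which retains only the local hydrogen bond network. The surface tensions, Egelstaff-Widom lengths, and pressures are taken from Ref. [3] at 300 K. The last two columns are computed from them, using $\Delta p\approx P$ and the coexistence value of $\gamma$.

| Solvent | $\gamma$ (mN/m) | $\gamma\kappa_T$ (Å) | $\lambda$ (Å) | $\Delta p\,\lambda/\gamma$ |
|---|---|---|---|---|
| SPC/E, 1 atm | 54.7 | 0.24 | 1.10 | $2\times10^{-4}$ |
| GTRC, 1 atm | 27 | 0.23 | 1.56 | $6\times10^{-4}$ |
| GTRC, 3 katm | 27 | – | 1.56 | 1.8 |

Remsing and Weeks saw drying disappear in GTRC water held at the density of SPC/E water, and they noted that this state lies far from coexistence. The last column quantifies that observation: at 3 katm, $\mathcal L$ is negative at every radius. Dispersion promotes drying by allowing a dense liquid to exist at low pressure, but a drying layer does not require it.

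At coexistence, the comparison in fact reverses. There $\mathcal L=\ln(R/2\lambda)$, and Eq. (10) becomes

$$
\frac{\Delta G-PV}{\gamma A}=1+\frac{2\ell_*}{R}+O\!\left(\frac\lambda R\right).
\tag{30}
$$

For any given $\xi$, the amplitude of $\mathcal L$ in Eq. (9) increases strictly with $\lambda$. Removing dispersion lowers $\gamma$ and raises $\lambda$, so it *thickens* the layer around sufficiently large solutes. When $\xi<\lambda/2$ in both models, the ratio of GTRC to SPC/E thicknesses tends to $(54.7/27)^{1/2}\approx1.4$.

The two models have essentially the same hydrogen bonds, Egelstaff-Widom length, and crossover radius, yet Eq. (30) gives them different tails. The reduced crossover curve therefore cannot be a function of $R/\gamma\kappa_T$ alone.

Equation (30) also implies that the surface free energy approaches $\gamma$ from above, so that no constant Tolman length describes it. Mean field theory predicts such an overshoot with amplitude $\xi$ [4]. Equation (11) shows that it persists, with amplitude at least $\lambda$, however short ranged the repulsion is.

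## VII. Conclusions

We have determined, within capillary wave theory, the drying thickness and hydration free energy of a large repulsive sphere to the order at which the details of the solute surface first enter. The result covers all values of the wetting parameter and the long ranged corrections to the wave spectrum allowed by Eq. (4). It turns the qualitative separation of forces in Ref. [3] into a quantitative law. The position of the crossover is set by $\gamma\kappa_{\rm eff}$, while its tail is set by $\lambda$ and, when it exceeds $\lambda/2$, by $\xi$. Hydrogen bonds, dispersion, and electrostatics matter through their contributions to these lengths and to the pressure.

Equation (10) is asymptotic, and we have not evaluated its constants. At $R=20$ Å, $\mathcal L$ is only about 2, so existing simulations cannot resolve the $\ln\mathcal L$ term. We have not determined $\xi$ for water, although the bound in Eq. (11) does not depend on it. Attractive solutes and the association of two solutes require further work. The most direct test of the theory is the leading amplitude: for a short ranged repulsion near coexistence, the thickness should grow with $\ln R$ at a rate fixed by temperature and surface tension alone.

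## References

1. F. H. Stillinger, J. Solution Chem. **2**, 141 (1973).
2. K. Lum, D. Chandler, and J. D. Weeks, J. Phys. Chem. B **103**, 4570 (1999).
3. R. C. Remsing and J. D. Weeks, *Dissecting Hydrophobic Hydration and Association*, arXiv:1502.05220.
4. R. Evans, R. Roth, and P. Bryk, Europhys. Lett. **62**, 815 (2003); R. Evans, J. R. Henderson, and R. Roth, J. Chem. Phys. **121**, 12074 (2004).
5. M. K. Coe, R. Evans, and N. B. Wilding, Phys. Rev. Lett. **128**, 045501 (2022); arXiv:2212.04967.
6. A. T. Bui and S. J. Cox, arXiv:2402.02873.
7. S. Vaikuntanathan and P. L. Geissler, Phys. Rev. Lett. **112**, 020603 (2014); S. Vaikuntanathan, G. Rotskoff, A. Hudson, and P. L. Geissler, Proc. Natl. Acad. Sci. USA **113**, E2224 (2016).
8. E. Brézin, B. I. Halperin, and S. Leibler, Phys. Rev. Lett. **50**, 1387 (1983).
9. D. S. Fisher and D. A. Huse, Phys. Rev. B **32**, 247 (1985).
10. R. Evans, M. C. Stewart, and N. B. Wilding, J. Chem. Phys. **147**, 044701 (2017).
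11. M. Napiórkowski and S. Dietrich, Phys. Rev. E **47**, 1836 (1993).
12. J. Acosta, *Tightness of the recentered maximum of log-correlated Gaussian fields*, arXiv:1311.2000.
13. M. Bramson and O. Zeitouni, Commun. Pure Appl. Math. **65**, 1 (2012).
14. J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).
15. B. Duplantier, R. Rhodes, S. Sheffield, and V. Vargas, arXiv:1206.1671 and arXiv:1212.0529.
16. T. Madaule, R. Rhodes, and V. Vargas, *Glassy phase and freezing of log-correlated Gaussian potentials*, arXiv:1310.5574.
17. Y. Velenik, *Entropic repulsion of an interface in an external field*, arXiv:math/0307043.
18. M. Fels, O. Louidor, and H. Ma, arXiv:2612.22217.
19. N. Barashkov, J. Oikarinen, and M. D. Wong, arXiv:2408.16574.
20. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
21. T. Royen, Far East J. Theor. Stat. **48**, 139 (2014).
22. P. Varilly, A. J. Patel, and D. Chandler, J. Chem. Phys. **134**, 074109 (2011).
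23. S. Rajamani, T. M. Truskett, and S. Garde, Proc. Natl. Acad. Sci. USA **102**, 9475 (2005).
24. M. C. Stewart and R. Evans, Phys. Rev. E **71**, 011602 (2005).
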